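\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BL}{\mathsf{BLLP}_{\lambda\mu}}
\newcommand{\BLq}{\mathsf{BLLP}^{\forall}_{\lambda\mu}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\lo}{\multimap}
\newcommand{\rle}{\sqsubseteq}
\newcommand{\rge}{\sqsupseteq}
\newcommand{\un}[1]{\langle #1\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\toh}{\to_{\mathsf h}}
\newcommand{\tow}{\to_{\mathsf w}}
\newcommand{\val}{\mathcal{V}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\ap}{\mathit{ap}}
\newcommand{\nm}{\mathit{nm}}
\newcommand{\nf}{\mathit{nf}}

\title{Polytime Soundness and Invariance\\for the $\lambda\mu$-Calculus}
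\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago and Pellitta introduced a type system, based on Bounded Linear Logic, for bounding the number of head steps of $\lambda\mu$-terms, and conjectured that this number is an invariant cost model. The conjecture is proved here, for head reduction and also for leftmost reduction to full normal form, with an overhead linear in both the number of steps and the size of the term. Their soundness theorem is given a corrected, optimal weight, and is extended to polymorphic types and to actual running time. It is also extended to full normalization and to arbitrary strategies, under conditions on zero labels which cannot be dropped. The polymorphic system represents exactly the polynomial time functions.
\end{abstract}

\section{Introduction}
A type system for complexity analysis is useful when the quantity it bounds is the one we pay for in running a program. Usually this quantity is a number of reduction steps, and two questions arise. The first is which reduction sequences the bound covers, since a head normal form may leave almost all of the output still to be computed. The second is whether steps measure time, since a few of them can produce a very large term.

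In this paper we answer both questions for $\BL$, the type system that Dal Lago and Pellitta~\cite{DP} obtained by combining Bounded Linear Logic~\cite{GSS} with polarities~\cite{Laurent}. Its programs are the terms of de Groote's version~\cite{dG94} of Parigot's $\lambda\mu$-calculus~\cite{Parigot}, and so may use control operators. The rest of this section describes the results and the work they build on.

\subsection{Linear Types and Reduction Lengths}
The main theorem of~\cite{DP}, Polystep Soundness for Terms, states that the head reductions of a typable term are no longer than a polynomial read from its type derivation. Types there are propositional. We add second-order quantifiers, and read from a derivation $\pi$ polynomials $\kw l_\pi$, $\kw m_\pi$ and $\kw a_\pi$ which count, with multiplicity, its $\lambda$-abstractions, $\mu$-abstractions and applications. Theorem~\ref{thm:steps} shows that the weight
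\[
\kw w_\pi=\kw l_\pi+\kw m_\pi(\kw a_\pi+1)
\]
bounds the length of:
\begin{itemize}
\item every head reduction;
\item the leftmost reduction to full normal form, under a condition on the conclusion of $\pi$ alone, which closed terms of list or numeral type satisfy;
\item \emph{every} reduction, if the functions and named terms in $\pi$ have positive labels.
\end{itemize}
The bound is attained. The terms attaining it also show that the weight printed in~\cite{DP} misses some $\mu$-steps, so the product $\kw m_\pi\kw a_\pi$ is needed already in the first item. Without their hypotheses, the other two items admit no elementary bound.

The closest earlier work is by Kesner and Vial. Their non-idempotent intersection and union types bound~\cite{KVa}, and even measure exactly~\cite{KVb}, the $\beta\mu$-reductions of individual terms, extending ideas of de Carvalho~\cite{dC}. We unfold derivations into a variant of their types. They control $\mu$-steps by the arity of types, which is not stable under instantiation of quantifiers. We use instead a potential which does not mention types. Brunel~\cite{Brunel} gives polynomial bounds for evaluation in a different classical calculus, with soft exponentials.

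\subsection{Cost Models and Control Operators}
A cost model is \emph{invariant} if it is polynomially related to time on Turing machines. In the $\lambda$-calculus, Accattoli and Dal Lago proved this for the number of head steps~\cite{AD12} and of leftmost steps~\cite{AD16}, results being represented with sharing. Biernacka, Charatonik and Drab~\cite{BCD} later simulated leftmost reduction with a bilinear number of machine transitions. The extension of the first result to the $\lambda\mu$-calculus is conjectured in~\cite{DP}, and we know of no earlier proof.

Theorem~\ref{thm:inv} proves the conjecture, together with its analogue for full normal forms. If an arbitrary untyped term $t$ normalizes in $n$ head steps, or in $n$ leftmost steps, the result can be computed in time $O((n+1)|t|)$. Our machine binds $\mu$-variables to lists of arguments, as de Groote's does~\cite{dG98}, and takes from~\cite{BCD} the idea of caching both weak values and normal forms. The additional work concerns the sharing of captured arguments, and the rule $\theta$, whose side condition refers to a term which may be exponentially large.

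It follows that $\kw w_\pi$ bounds running time (Theorem~\ref{thm:time}). Conversely, every polynomial time function is representable (Theorem~\ref{thm:fp}), by an encoding in which a control operator drives iteration. None of our proofs depends on the results of~\cite{DP}.

\section{A Polymorphic Type System for the $\lambda\mu$-Calculus}
\subsection{Notions of Reduction}
Terms are given by $s,t,u::=x\mid\lambda x.t\mid\mu\alpha.t\mid[\alpha]t\mid tu$, up to renaming of bound variables. The size $|t|$ is the number of constructors in $t$. Both $\lambda x.t$ and $\mu\alpha.t$ are called \emph{abstractions}, and $[\alpha]t$ is a \emph{naming}. We write $t\un{u/\alpha}$ for the result of recursively replacing each $[\alpha]s$ in $t$ by $[\alpha](su)$. The rules are
\begin{align*}
(\lambda x.t)u&\to_\beta t\{u/x\}, & \mu\alpha.[\alpha]t&\to_\theta t\quad(\alpha\notin\FV(t)),\\
(\mu\alpha.t)u&\to_\mu\mu\alpha.t\un{u/\alpha}, & [\gamma]\mu\alpha.t&\to_\rho t\{\gamma/\alpha\}.
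\end{align*}
The renaming rule $\rho$ is standard, but is not considered in~\cite{DP}. \emph{All our results hold both with and without it.}

\emph{Weak contexts} are given by $E::=\Box\mid Eu\mid[\alpha]E$, and a \emph{prefix} $P$ is a sequence of binders. A \emph{head step} $\toh$ contracts a redex in a context $PE$, as in~\cite{DP}. Because of $\theta$, head reduction is not deterministic. A \emph{leftmost step} contracts the redex which comes first in the preorder traversal of the term.

\subsection{Polynomials and Formulas}
\emph{Resource polynomials} $p,q,r,h$ are finite sums of products of binomial coefficients $\binom in$, where $i$ is a resource variable and $n$ a natural number. They are closed under sums, products, bounded sums and composition~\cite{GSS}. We write $p\rle q$ when $q-p$ is a resource polynomial. Formulas and labelled formulas are
\[
N,M::=X\mid\bot\mid\bN\lo M\mid\forall X.N,\qquad\qquad \bN,\bM,\bL::=[N]^p_i .
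\]
A $\mu$-variable is assigned a labelled formula, and a $\lambda$-variable an \emph{assumption} $\{\bN\}^p_i$. In both, the index $i$ is bound and does not occur in the \emph{label} $p$. We omit $i$ when it is not used. In~\cite{DP}, $[N]^r_j\lo M$ is written $N\lo^r_jM$, and $\{[N]^r_j\}^p_i$ is written ${}^r_j[N]^p_i$.

Subtyping, which we write in the opposite direction to~\cite{DP}, is generated by $X\le X$, $\bot\le\bot$ and
\begin{align*}
\bN\lo M\le\bN'\lo M'&\ \text{ if }\bN'\le\bN,\ M\le M'; &
[N]^p_i\le[M]^q_i&\ \text{ if }p\rle q,\ N\le M;\\
\forall X.N\le\forall X.M&\ \text{ if }N\le M; &
\{\bN\}^p_i\le\{\bM\}^q_i&\ \text{ if }p\rle q,\ \bM\le\bN.
\end{align*}
Sums are the following partial operations, where $j$ is not free in $N$:
\[
[N]^p_i\uplus[N\{i+p/i\}]^q_i=[N]^{p+q}_i,\qquad
\sum_{j<q}\Big[N\big\{i+\textstyle\sum_{j'<j}r\{j'/j\}\,\big/\,i\big\}\Big]^r_i=[N]_i^{\sum_{j<q}r}.
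\]
Assumptions are summed in the same way. Contexts are summed and compared pointwise, a missing variable counting as one with label $0$.

\subsection{The Type System}
The rules of $\BLq$ are in Figure~\ref{fig:rules}. The first five are those of $\BL$. The summation index in $\kw{app}$, left unspecified in~\cite{DP}, is the index of the function's label, as in the promotion rule from which $\kw{app}$ comes.

\begin{figure}[t]
\small
\begin{gather*}
\frac{1\rle p\qquad\bN\{0/i\}\le\bM}{\Gamma,x:\{\bN\}^p_i\vdash x:\bM\mid\Delta}\ \kw{var}
\qquad
\frac{\Gamma,x:\{\bN\}^p_i\vdash t:[M]^q_i\mid\Delta\qquad p\rle r\quad q\rle r}{\Gamma\vdash\lambda x.t:[\bN\lo M]^r_i\mid\Delta}\ \kw{abs}
\\[6pt]
\frac{\begin{array}{c}
\Gamma_1\vdash t:[\bN\lo M]^q_i\mid\Delta_1\qquad\Gamma_2\vdash u:\bN\mid\Delta_2\qquad q\rle h\quad q\rle r\\[2pt]
\sum_{i<h}\Gamma_2\le\Gamma'\qquad\Gamma_1\uplus\Gamma'\le\Gamma\qquad
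\sum_{i<h}\Delta_2\le\Delta'\qquad\Delta_1\uplus\Delta'\le\Delta
\end{array}}{\Gamma\vdash tu:[M]^r_i\mid\Delta}\ \kw{app}
\\[6pt]
\frac{\Gamma\vdash t:\bN\mid\alpha:\bM,\Delta\qquad\bN\uplus\bM\le\bL}{\Gamma\vdash[\alpha]t:[\bot]^q\mid\alpha:\bL,\Delta}\ \kw{name}
\qquad
\frac{\Gamma\vdash t:[\bot]^q\mid\alpha:\bN,\Delta}{\Gamma\vdash\mu\alpha.t:\bN\mid\Delta}\ \kw{mu}
\\[6pt]
\frac{\Gamma\vdash t:[N]^p_i\mid\Delta\qquad X\notin\FV(\Gamma,\Delta)}{\Gamma\vdash t:[\forall X.N]^p_i\mid\Delta}\ \forall\kw I
\qquad
\frac{\Gamma\vdash t:[\forall X.N]^p_i\mid\Delta\qquad i\notin\FV(M)}{\Gamma\vdash t:[N\{M/X\}]^p_i\mid\Delta}\ \forall\kw E
\end{gather*}
\caption{The Rules of $\BLq$}\label{fig:rules}
\end{figure}

We count rule instances with multiplicity: at an instance of $\kw{app}$, the count $c$ of the second premise contributes $\sum_{i<q}c$. Let $\kw l_\pi$, $\kw m_\pi$ and $\kw a_\pi$ count in this way the instances of $\kw{abs}$, $\kw{mu}$ and $\kw{app}$ in $\pi$, and let $\kw s_\pi$ count all instances of the first five rules. These are resource polynomials, and so is the \emph{weight} $\kw w_\pi=\kw l_\pi+\kw m_\pi(\kw a_\pi+1)$. Bounds involving them are meant for every \emph{valuation} of the resource variables in $\mathbb N$.

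The argument of a function with label $0$ is invisible to the weight. There are two ways to keep this under control:
\begin{itemize}
\item A derivation is \emph{strict} if $q\rge1$ in each instance of $\kw{app}$, and the label of $\bN$ is $\rge1$ in each instance of $\kw{name}$.
\item \emph{Output} and \emph{input} formulas are given by
\[
O::=X\mid\bot\mid[J]^p_i\lo O\ \ (p\rge1)\mid\forall X.O,\qquad\quad J::=X\mid\bot\mid[O]^q_i\lo J.
\]
A judgement $\Gamma\vdash t:\bN\mid\Delta$ is \emph{readable} if $\bN$ and the members of $\Delta$ are labelled output formulas, and each assumption has the form $\{[J]^p_j\}^q_i$ with $p\rge1$. Nothing is asked of the rest of the derivation.
\end{itemize}

\section{Bounding Reduction Lengths}
\subsection{Unfolding Derivations}
Once a valuation is fixed, a labelled formula stands for a finite family of types, like the bounded modality in~\cite{GSS}. We make this explicit in an auxiliary system, a polymorphic variant with subtyping of the one in~\cite{KVa}.

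\emph{Ground types} are $A,B::=X\mid\bot\mid U\to A\mid\forall X.A$. A \emph{union} $U=\un{A_k}_{k\in K}$ is a finite multiset of ground types, and an \emph{intersection} $[U_k]_{k\in K}$ is a finite multiset of unions. Each of these objects has a \emph{shape}, its underlying System~F type. The members of a multiset have a common shape, which is part of the data even when the multiset is empty. We write $\un{}_\bot$ for the empty union of shape $\bot$.

The preorder $\le$ only relates objects of the same shape. On ground types it is defined as on formulas. Further:
\begin{itemize}
\item $U\le V$ if their shape is $\bot$, or if there is an injection $\iota$ of $U$ into $V$ with $A\le\iota(A)$ for all $A$ in $U$;
\item an intersection is below another if there is an injection $\iota$ of the first into the second with $\iota(U)\le U$ for all $U$.
\end{itemize}
This preorder is compatible with multiset sum $+$ and with substitutions $\{B/X\}$. Contexts assign intersections to $\lambda$-variables and unions to $\mu$-variables. They are added and compared pointwise, and a larger context may mention more variables. The rules are in Figure~\ref{fig:ground}. The last three are called \emph{coercions}.

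\begin{figure}[t]
\small
\begin{gather*}
\frac{}{x:[U]\vdash x:U\mid{}}\ \kw{var}
\qquad
\frac{\Gamma,x:[U_k]_{k\in K}\vdash t:\un{A_k}_{k\in K}\mid\Delta}{\Gamma\vdash\lambda x.t:\un{U_k\to A_k}_{k\in K}\mid\Delta}\ \kw{abs}
\\[6pt]
\frac{\Gamma\vdash t:\un{U_k\to A_k}_{k\in K}\mid\Delta\qquad(\Gamma_k\vdash u:U_k\mid\Delta_k)_{k\in K}}{\Gamma+\sum_k\Gamma_k\vdash tu:\un{A_k}_{k\in K}\mid\Delta+\sum_k\Delta_k}\ \kw{app}
\\[6pt]
\frac{\Gamma\vdash t:U\mid\Delta}{\Gamma\vdash[\alpha]t:\un{}_\bot\mid\Delta+(\alpha:U)}\ \kw{name}
\qquad
\frac{\Gamma\vdash t:\un{}_\bot\mid\Delta,\alpha:U}{\Gamma\vdash\mu\alpha.t:U\mid\Delta}\ \kw{mu}
\\[6pt]
\frac{\Gamma\vdash t:U\mid\Delta\qquad\Gamma\le\Gamma'\quad U\le U'\quad\Delta\le\Delta'}{\Gamma'\vdash t:U'\mid\Delta'}\ \kw{sub}
\\[6pt]
\frac{\Gamma\vdash t:\un{A_k}_k\mid\Delta\qquad X\notin\FV(\Gamma,\Delta)}{\Gamma\vdash t:\un{\forall X.A_k}_k\mid\Delta}\ \forall\kw I
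\qquad
\frac{\Gamma\vdash t:\un{\forall X.A_k}_k\mid\Delta}{\Gamma\vdash t:\un{A_k\{B/X\}}_k\mid\Delta}\ \forall\kw E
\end{gather*}
\caption{Ground Rules}\label{fig:ground}
\end{figure}

The \emph{tree} of a ground derivation has as vertices its instances of the first five rules. It forgets types, but retains variables and their binders, and also the \emph{width} of each $\kw{name}$ vertex, which is the cardinality of $U$ in that rule. An $\kw{app}$ vertex has one function child and $|K|$ argument children. Every vertex lies over a subterm occurrence of the subject. An occurrence is \emph{live} if some vertex lies over it. A tree is \emph{full} if every $\kw{app}$ vertex has an argument and all widths are positive. In that case every occurrence is live.

\begin{lemma}[Unfolding]\label{lem:unfold}
A $\BLq$ derivation $\pi$ and a valuation determine a ground derivation with the same subject. Its tree has $\kw s_\pi$ vertices, of which $\kw l_\pi$, $\kw m_\pi$ and $\kw a_\pi$ are $\kw{abs}$, $\kw{mu}$ and $\kw{app}$ vertices. If $\pi$ is strict, the tree is full.
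\end{lemma}
\begin{proof}
Recursively translate $[N]^p_i$ as $\un{N\{k/i\}}_{k<p}$ and $\{\bN\}^p_i$ as $[\bN\{k/i\}]_{k<p}$. This preserves $\le$, commutes with substitution, and sends both kinds of sum to multiset sums. Now argue by induction on $\pi$, for all valuations. Each rule becomes the rule of the same name, surrounded by instances of $\kw{sub}$. For $\kw{abs}$, first enlarge both labels to $r$. For $\kw{app}$, unfold the second premise at $i=0,\dots,q-1$. For $\kw{name}$ and $\kw{mu}$, recall that any two unions of shape $\bot$ are related.
\end{proof}

\subsection{Malleability}
We need some ways of changing a ground derivation without changing its tree. Bound variables and the eigenvariables of $\forall\kw I$ are renamed whenever necessary. Two such changes are immediate: substituting a ground type for a type variable, and deleting from the contexts a variable which is not free in the subject.

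\begin{lemma}[Instantiation]\label{lem:inst}
A derivation of $\Gamma\vdash t:V\mid\Delta,\alpha:\un{\forall X.A_k}_k$ yields one of $\Gamma\vdash t:V\mid\Delta,\alpha:\un{A_k\{B/X\}}_k$ with the same tree.
\end{lemma}
\begin{proof}
Choose the eigenvariables outside $B$. Instantiate the type of $\alpha$ in every context, and insert $\forall\kw E$ just before each $\kw{name}$ rule for $\alpha$.
\end{proof}

\begin{lemma}[Inversion]\label{lem:invert}
Consider a derivation of $\Gamma\vdash t:U\mid\Delta$ where the shape of $U$ does not begin with $\forall$. There is a derivation with the same conclusion and tree whose final run of coercions contains no $\forall\kw I$. If $t$ is an abstraction, this run can be taken to be empty.
\end{lemma}
\begin{proof}
If the run contains $\forall\kw I$, its last instance is followed by instances of $\kw{sub}$ and then by $\forall\kw E$. The successive unions are
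\[
\un{A_k}_k,\qquad\un{\forall X.A_k}_k\le\un{\forall X.A'_j}_j,\qquad\un{A'_j\{B/X\}}_j .
\]
Substitute $B$ for $X$ in the derivation of the first. This leaves its final contexts unchanged, so one $\kw{sub}$ now replaces the whole segment. Repeating removes every $\forall\kw I$ from the run.

If $t=\lambda x.s$, the run starts from an arrow shape, so it now contains only $\kw{sub}$. It can be moved before $\kw{abs}$, because $\un{U_k\to A_k}_k\le\un{U'_j\to A'_j}_j$ implies $[U_k]_k\le[U'_j]_j$ and $\un{A_k}_k\le\un{A'_j}_j$. If $t=\mu\alpha.s$, move the coercions one at a time before $\kw{mu}$, letting them act on the type of $\alpha$. For $\forall\kw E$ this is Lemma~\ref{lem:inst}.
\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
Let $D_k$ derive $\Gamma_k\vdash u:U_k\mid\Delta_k$ for $k\in K$, with $x$ and $\alpha$ fresh for $u$ and the $D_k$. Put $\Gamma^*=\Gamma+\sum_k\Gamma_k$ and $\Delta^*=\Delta+\sum_k\Delta_k$.
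\begin{enumerate}
\item A derivation of $\Gamma,x:[U_k]_{k\in K}\vdash s:V\mid\Delta$ yields one of $\Gamma^*\vdash s\{u/x\}:V\mid\Delta^*$. In the tree, each leaf for $x$ is replaced by the tree of some $D_k$.
\item A derivation of $\Gamma\vdash s:V\mid\Delta,\alpha:\un{U_k\to A_k}_{k\in K}$ yields one of $\Gamma^*\vdash s\un{u/\alpha}:V\mid\Delta^*,\alpha:\un{A_k}_{k\in K}$. In the tree, a new $\kw{app}$ vertex is inserted between each $\kw{name}$ vertex for $\alpha$ and its child. If the width is $e$, the new vertex has the trees of $e$ of the $D_k$ as arguments. Widths are unchanged.
\end{enumerate}
In both cases each $D_k$ is used at most once.
\end{lemma}
\begin{proof}
By induction on the derivation for $s$, taking $K=\emptyset$ when the variable is absent from the context. The cases which need comment are these:
\begin{itemize}
\item At $\kw{var}$ for $x$, the set $K$ is a singleton and we take its derivation.
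\item At $\kw{app}$, the sum of contexts partitions $K$ among the premises.
\item At $\kw{name}$ for $\alpha$, it partitions $K$ into a set $K_1$ indexing the type of the named term and a set $K_2$ indexing the type of $\alpha$ in the premise. Use the induction hypothesis with $K_2$, then $\kw{app}$ with $K_1$, then $\kw{name}$.
\item At $\kw{sub}$, the premise gives the variable a type $[U'_j]_j$ or $\un{U'_j\to A'_j}_j$. There is an injection $\iota$ with $U_{\iota j}\le U'_j$ and, in the second case, $A'_j\le A_{\iota j}$. Coerce $D_{\iota j}$ to $U'_j$, use the induction hypothesis, and finish with $\kw{sub}$, which also adds the contexts of the unused $D_k$.
\item At $\forall\kw I$, choose the eigenvariable fresh for the $D_k$.\qedhere
\end{itemize}
\end{proof}

\subsection{Subject Reduction and Polystep Soundness}
\begin{proposition}[Subject Reduction]\label{prop:sr}
Consider a ground derivation of $\Gamma\vdash t:U\mid\Delta$, where no shape in $\Delta$ begins with $\forall$, and let $t\to t'$ be any step. Then $\Gamma\vdash t':U\mid\Delta$ has a derivation whose tree is obtained by one operation at each vertex lying over the redex:
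\begin{itemize}
\item[$(\beta)$] the $\kw{app}$ vertex is replaced by the body of its $\kw{abs}$ child, modified as in Lemma~\ref{lem:subst}(1);
\item[$(\mu)$] the $\kw{app}$ vertex is replaced by its $\kw{mu}$ child, whose body is modified as in Lemma~\ref{lem:subst}(2);
\item[$(\theta)$] the $\kw{mu}$ vertex and its $\kw{name}$ child are removed;
\item[$(\rho)$] the $\kw{name}$ vertex and its $\kw{mu}$ child are removed, and the bound variable is renamed.
\end{itemize}
\end{proposition}
\begin{proof}
The vertices lying over the redex root disjoint subderivations, possibly none. It suffices to replace each by a derivation for the contractum, with the same type and contexts. For $\beta$ and $\mu$, apply Lemma~\ref{lem:invert} to the function premise and then Lemma~\ref{lem:subst}.

For $\mu\alpha.[\alpha]s\to_\theta s$, Lemma~\ref{lem:invert} lets us assume that only $\kw{sub}$ occurs between the two rules. The union of $s$ is then below that of the redex. Delete $\alpha$ from the derivation for $s$ and apply $\kw{sub}$.

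For $[\gamma]\mu\alpha.s\to_\rho s\{\gamma/\alpha\}$, we first arrange that the shape of $\gamma$ does not begin with $\forall$. If $\gamma$ is free, this is the hypothesis. Otherwise, at each $\kw{mu}$ rule binding $\gamma$, instantiate the leading quantifiers with fresh variables by Lemma~\ref{lem:inst}, and restore them by $\forall\kw I$ after the rule. The tree is unchanged. By Lemma~\ref{lem:invert} we may now assume that the $\kw{name}$ rule directly follows the $\kw{mu}$ rule. Rename $\alpha$ to $\gamma$ in the derivation for $s$, adding their unions in every context.
\end{proof}

These operations preserve fullness, and the only vertices they create are $\kw{app}$ vertices. To bound their number, we follow the arguments that a vertex may still receive. Say that the function child of an $\kw{app}$ vertex \emph{returns to} that vertex, and that the child of a $\kw{name}$ vertex for $\alpha$ returns to the $\kw{mu}$ vertex binding $\alpha$. For each free $\mu$-variable we add an extra vertex, which stands in for its binder. No other vertex returns anywhere. A vertex can only return to one of its ancestors or to an extra vertex, so we obtain a forest.

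The \emph{depth} $d(v)$ is the number of $\kw{app}$ vertices strictly after $v$ on its path to a root of this forest. The \emph{height} $h(C)$ of a component $C$ is the largest depth in $C$. For a $\kw{mu}$ vertex $v$ put
\[
\varphi(v)=d(v)+\sum_{C\not\ni v}h(C).
\]
The \emph{potential} $\Phi$ of a tree is the number of $\kw{abs}$ vertices plus $\sum_v(1+\varphi(v))$, where $v$ ranges over $\kw{mu}$ vertices. Paths in different components are disjoint, so $\varphi(v)$ is at most the number of $\kw{app}$ vertices. Thus $\Phi\le\kw w_\pi$ for the unfolding of $\pi$.

\begin{lemma}[Potential]\label{lem:pot}
Each operation in Proposition~\ref{prop:sr} strictly decreases $\Phi$.
\end{lemma}
\begin{proof}
Two changes to the forest increase no value of $\varphi$. The first is \emph{pruning} a set of vertices to which no remaining vertex returns, such as a discarded argument tree. The second is \emph{grafting}: the root of a component $C$ takes the place of a vertex in another component $C'$, to which nothing returns. The merged component then has height at most $h(C)+h(C')$. Depths change only in $C$, and grow by at most $h(C')$. For $v\in C$, this is offset by the loss of the summand $h(C')$ in $\varphi(v)$.

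Operation $(\beta)$ prunes the unused arguments and the $\kw{abs}$ vertex, grafts the other arguments at the leaves for $x$, and grafts the body at the $\kw{app}$ vertex. In each graft, $C$ lies inside the subtree being moved and the replaced vertex lies outside it, so $C\ne C'$. An $\kw{abs}$ vertex is lost.

In $(\theta)$, the $\kw{name}$ vertex is pruned, and the only vertex returning to the $\kw{mu}$ vertex takes its place. In $(\rho)$, the vertices returning to the $\kw{mu}$ vertex are redirected to the binder of $\gamma$. Neither change affects depths or splits a component. In $(\rho)$ the body is then grafted at the $\kw{name}$ vertex. In both cases a $\kw{mu}$ vertex is lost.

In $(\mu)$, let $a$ be the $\kw{app}$ vertex and $v$ its $\kw{mu}$ child. After unused arguments are pruned, each path segment $c,v,a$ in the forest becomes $c,a_c,v$, where $a_c$ is a new $\kw{app}$ vertex. The roots of the arguments remain roots. So $d(v)$ drops by one, the other old vertices keep their depths and components, and $d(a_c)<d(c)$. No height increases, and $\varphi(v)$ decreases.
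\end{proof}

Hence a reduction sequence, whatever its strategy, contracts at most $\kw w_\pi$ live redexes. It remains to see which redexes are live. For leftmost reduction we adapt the usual positivity condition on intersection types (see~\cite{dC}).

\begin{lemma}[Liveness]\label{lem:live}
Suppose that the conclusion of a ground derivation is the unfolding of a readable judgement. Then every occurrence which is not strictly preceded, in preorder, by a $\beta$- or $\mu$-redex is live.
\end{lemma}
\begin{proof}
We define \emph{out} and \emph{in} objects. The types $X$ and $\bot$ are both. The type $\forall X.A$ is out if $A$ is, and is never in. The type $U\to A$ is out if $U$ is in and $A$ is out, and it is in if $U$ is out and $A$ is in. A union is out if all its members are. It is in if some member is, or if its shape is a variable or $\bot$. By induction on shapes, being out is downward closed under $\le$, being in is upward closed, and each property passes from $A\{B/X\}$ to $A$.

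Call a ground judgement \emph{good} if its type and the unions in $\Delta$ are out, and the unions in $\Gamma$ are in. Readable judgements unfold to good ones. We prove the claim for good conclusions, by induction on the term. If the conclusion of a coercion, or of $\kw{abs}$, $\kw{name}$ or $\kw{mu}$, is good, so is the premise. This leaves the case of $\kw{app}$, with subject $bu_1\cdots u_n$ and $b$ not an application.

The occurrences $bu_1\cdots u_j$ are live. If $b$ is an abstraction, all other occurrences come after the redex $bu_1$. Otherwise apply Lemma~\ref{lem:invert} to the successive function premises, outermost first, so that no $\forall\kw I$ occurs on the branch leading to $b$. The remaining coercions cannot turn the shape $\bot$ into an arrow, so $b$ is a variable. Its union is in, since contexts only decrease towards the leaves.

Now follow the branch from $b$ to the conclusion. The rule $\forall\kw E$ does not apply to an in-union, and $\kw{sub}$ preserves being in. At each $\kw{app}$, the function's union therefore has a member $U\to A$ which is in. So the resulting union is in, and the argument has a derivation of type $U$ with a good conclusion. The induction hypothesis applies to that derivation.
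\end{proof}

\begin{theorem}[Polystep Soundness]\label{thm:steps}
Let $\pi$ be a $\BLq$ derivation for $t$, and let $t\to^nu$. Suppose that one of the following holds:
\begin{enumerate}
\item all the steps are head steps;
\item all the steps are leftmost, and the conclusion of $\pi$ is readable;
\item $\pi$ is strict.
\end{enumerate}
Then $n\le\kw w_\pi$. At most $\kw l_\pi$ of the steps are $\beta$-steps, and at most $\kw m_\pi$ are $\theta$- or $\rho$-steps. Moreover $|u|\le2\kw s_\pi$ in case 3, and also in case 2 if $u$ is normal.
\end{theorem}
\begin{proof}
Unfold $\pi$, and instantiate the leading quantifiers in $\Delta$ with fresh variables by Lemma~\ref{lem:inst}. This preserves readability. Follow the reduction using Proposition~\ref{prop:sr}. Every contracted redex is live: in case 1 because it lies in no argument, in case 2 by Lemma~\ref{lem:live}, and in case 3 because the tree stays full. Lemma~\ref{lem:pot} gives $n\le\kw w_\pi$. Each $\beta$-step removes an $\kw{abs}$ vertex, and each $\theta$- or $\rho$-step removes a $\kw{mu}$ vertex.

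Under the hypotheses of the last claim, every occurrence in $u$ is live. So $u$ has at most $\kw s_\pi$ constructors other than applications. It has fewer applications than variable occurrences.
\end{proof}

\subsection{Sharpness}
From now on $N\lo M$ abbreviates $[N]^1\lo M$.

\begin{proposition}[The Bound is Attained]\label{prop:sharp}
For all $m,a$ there is a strict $\BL$ derivation $\pi$, with readable conclusion, $\kw m_\pi=m$ and $\kw a_\pi=a$, whose subject has a reduction of exactly $\kw w_\pi$ steps which is both head and leftmost.
\end{proposition}
\begin{proof}
Take $(\mu\alpha_1.[\alpha_1]\cdots\mu\alpha_m.[\alpha_m]y)\,x_1\cdots x_a$, with $y$ of type $X\lo\cdots\lo X$ and every subterm labelled $1$. Here $\kw l_\pi=0$. Each binder in turn absorbs the arguments in $a$ steps and is then removed by $\theta$. The total is $m(a+1)$.
\end{proof}

On this derivation, the pre-weight rules in the long version of~\cite{DP} charge at most $2$ for each variable, $2$ for each application and $1$ for each naming, that is $4a+m+2$. The inequality stated there therefore fails for $a=m=5$: a $\mu$-step on a variable used once need not decrease that weight. A bound linear in the rule counts does hold in $\BL$ when arities are bounded. Indeed, without quantifiers the shape at a $\kw{mu}$ vertex changes only in operation $(\mu)$, which removes an arrow. So in $\kw w_\pi$ one may then replace $\kw a_\pi$ by the largest arity of the type of a $\mu$-abstraction.

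\begin{proposition}[The Hypotheses are Needed]
In $\BL$, no elementary function of the size of a derivation with labels in $\{0,1\}$ bounds the leftmost reduction of its subject. Nor does one bound all reductions when the conclusion is readable.
\end{proposition}
\begin{proof}
Let $N_0=X$ and $N_{j+1}=[N_j]^0\lo N_j$. Under the assumption $g:\{[N_1]^0\}^1$, the term
\[
d_j=\lambda f\,x\,y_1\cdots y_j.\,g\,(f(fx)y_1\cdots y_j)
\]
has type $[N_{j+2}]^0$, since the context of the argument of $g$ is summed zero times. So $t_k=d_kd_{k-1}\cdots d_0\,f\,z$ has type $[X]^0$, by a derivation of size $2^{O(k)}$. It is a simply typed $\lambda$-term, and its normal form is a word in $f$ and $g$ applied to $z$. Replacing $g$ by the identity makes each $d_j$ $\beta\eta$-equal to the numeral two. Hence the number of letters $f$ in that word is a tower of $k+1$ twos. A step at most squares the size, which proves the first claim.

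For the second, take $\mu\alpha.[\alpha]\big((\mu\gamma.[\alpha]x)(\lambda gfz.t_k)\big)$ and give $\gamma$ the label $0$. This term has type $[X]^1$ under $x:\{[X]^1\}^1$, and it contains $t_k$.
\end{proof}

\section{Abstract Machines}
In this section terms are untyped. Time is measured on a random access machine with logarithmic word size. We fix an input $t$, given as a syntax tree whose variables are numbered and whose binders all use different variables, distinct from the free ones. A \emph{shared term} is an acyclic graph of term constructors, in which an application node carries a linked list of arguments. It denotes the term obtained by unfolding it.

\subsection{Weak Evaluation}
A \emph{frame} $f$ consists of a subterm occurrence of $t$, its \emph{root}, and an array indexed by the variables of $t$. A \emph{closure} $c=(s,f)$ pairs $f$ with an occurrence $s$ inside its root. The entry $f(x)$ is a name or a closure. The entry $f(\alpha)$ is a pair $(L,\gamma)$ of a list of closures and a name.

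Variables bound inside the root have the entries $x_f$ and $(\varepsilon,\alpha_f)$, where these names are fresh. Variables free in the root have entries built from older names and frames. The initial frame $f_0$ has root $t$ and leaves the free variables of $t$ unchanged. In a closure $(s,f[x:=c])$ or $(s,f[\alpha:=(L,\gamma)])$, the frame is a new one with root $s$, built from $f$ in time $O(|t|)$.

Closures denote terms as follows, a name denoting itself:
\begin{gather*}
\den{x,f}=\den{f(x)},\qquad\den{\lambda x.s,f}=\lambda x_f.\den{s,f},\qquad\den{\mu\alpha.s,f}=\mu\alpha_f.\den{s,f},\\
\den{su,f}=\den{s,f}\den{u,f},\qquad\den{[\alpha]s,f}=[\gamma]\big(\den{s,f}\den L\big)\quad\text{if }f(\alpha)=(L,\gamma).
\end{gather*}
The names $x_f$ and $\alpha_f$ do not occur in the other entries of $f$, so there is no capture. \emph{Values} are records
\[
\val::=\kw{Lam}(\lambda x.s,f)\mid\kw{Mu}((\mu\alpha.s,f),R)\mid x\mid\kw{App}(\val,L)\mid\kw{Name}(\gamma,\val).
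\]
The last three forms are \emph{rigid}. The second denotes $\mu\gamma.\den{s,f[\alpha:=(R,\gamma)]}$ with $\gamma$ fresh, which is the result of $|R|$ $\mu$-steps from $\den{\mu\alpha.s,f}\den R$. The others have the evident denotations. Lists are immutable. The list $R$ is stored backwards, so appending to it takes constant time. It is reversed when it is put into a frame.

The evaluator is in Figure~\ref{fig:eval}, where the first applicable clause is used. The result of $\ev$ is cached for each closure, in a table attached to its frame. The clause $(\theta)$ is enabled only in \emph{head mode}. Its side condition concerns $t$ alone, and is precomputed by counting occurrences.

\begin{figure}[t]
\begin{align*}
\ev(x,f)&=f(x)\text{ if this is a name, and }\ev(f(x))\text{ otherwise}\\
\ev(\lambda x.s,f)&=\kw{Lam}(\lambda x.s,f)\\
\ev(\mu\alpha.[\alpha]s,f)&=\ev(s,f)\quad\text{in head mode, if }\alpha\notin\FV(s)\tag{$\theta$}\\
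\ev(\mu\alpha.s,f)&=\kw{Mu}((\mu\alpha.s,f),\varepsilon)\\
\ev(su,f)&=\ap(\ev(s,f),(u,f))\\
\ev([\alpha]s,f)&=\nm(\gamma,\ap(\ev(s,f),L))\quad\text{where }f(\alpha)=(L,\gamma)\\[3pt]
\ap(\val,\varepsilon)&=\val\\
\ap(\kw{Lam}(\lambda x.s,f),c\cdot L)&=\ap(\ev(s,f[x:=c]),L)\tag{$\beta$}\\
\ap(\kw{Mu}(c',R),c\cdot L)&=\ap(\kw{Mu}(c',R\cdot c),L)\tag{$\mu$}\\
\ap(\val,L)&=\kw{App}(\val,L)\\[3pt]
\nm(\gamma,\kw{Mu}((\mu\alpha.s,f),R))&=\ev(s,f[\alpha:=(R,\gamma)])\quad\text{if the calculus has }\rho\tag{$\rho$}\\
\nm(\gamma,\val)&=\kw{Name}(\gamma,\val)
\end{align*}
\caption{The Weak Evaluator}\label{fig:eval}
\end{figure}

Let $\tow$ contract the unique $\beta$-, $\mu$- or $\rho$-redex in a weak context, if there is one. In head mode it also contracts a $\theta$-redex in a weak context, and gives it priority. In both modes $\tow$ is deterministic and closed under weak contexts.

The \emph{cost} of a call is the number of tagged clauses it uses plus the total length of the lists it reverses. The \emph{credit} $\|\val\|$ is $|R|$ if $\val$ consists of $\kw{App}$ and $\kw{Name}$ records, possibly none, on top of $\kw{Mu}(c,R)$. It is $0$ otherwise.

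\begin{lemma}[Weak Evaluation]\label{lem:weak}
If $\den c\tow^ju$ and $u$ is $\tow$-normal, then $\ev(c)$ returns a value $\val$ denoting $u$, at cost at most $2j-\|\val\|$.
\end{lemma}
\begin{proof}
We prove at the same time the corresponding claims for $\ap(\val_0,L)$ and $\nm(\gamma,\val_0)$, where $\val_0$ denotes a $\tow$-normal term. These calls start from $\den{\val_0}\den L$ and $[\gamma]\den{\val_0}$, and cost at most $\|\val_0\|+2j-\|\val\|$.

The induction is on $j$. For a given $j$ we treat $\ap$ and $\nm$ first, since they recurse only after a step. For $\ev$ we use a further induction on the size of $\den c$, and then on the creation time of its frame.

Each tagged clause performs exactly the next $\tow$-step on the denotation. The other clauses leave it unchanged, or first evaluate a subterm in a weak context. A step provides two units. Clauses $(\beta)$ and $(\theta)$ spend one. Clause $(\mu)$ spends one and adds the other to the credit. Clause $(\rho)$ spends one and pays for the reversal with the credit. A cached call costs nothing, and its result satisfies $\|\val\|\le2j$ by the call that computed it.
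\end{proof}

The induction also shows that a closure is not re-entered during its own evaluation, so each closure is evaluated at most once. A frame has at most $|t|$ closures. Therefore:
\begin{equation}\label{eq:time}
\text{evaluation with $F$ frames and total cost $C$ takes time }O(F|t|+C).
\end{equation}
Here constant time is added for each call made from outside the evaluator. Each frame created by the evaluator accounts for a unit of cost.

\subsection{Leftmost Reduction}
Here head mode is off, and we deal with $\theta$ at the end. \emph{Plain} reduction is leftmost reduction for the rules other than $\theta$.

\begin{lemma}[Postponement]\label{lem:post}
If leftmost reduction takes $t$ to a normal form $u$ in $n$ steps, then plain reduction of $t$ ends within $n$ steps, at a term $u'$ with $u'\to_\theta^*u$.
\end{lemma}
\begin{proof}
By induction on $n$. A first step which is not a $\theta$-step is also plain. So let it be $C[\mu\alpha.[\alpha]s]\to C[s]$. No redex precedes the hole. In particular the hole is not in function position, nor, if $\rho$ is present, directly under a naming. On both terms, therefore, plain reduction normalizes the content of the hole and then performs the same steps in $C$.

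Let $s'$ be the $\tow$-normal form of $s$. If $\rho$ is present and $s'$ is a $\mu$-abstraction, then $\mu\alpha.[\alpha]s'\to_\rho s'$, and the two reductions meet after this one extra step. Otherwise they have the same length, and their results differ by one $\theta$-step.
\end{proof}

The following procedure builds a shared term. Its result is cached on each value record and each list cell.
\begin{align*}
\nf(\kw{Lam}(\lambda x.s,f))&=\lambda x_f.\nf(\ev(s,f)) & \nf(x)&=x\\
\nf(\kw{Mu}((\mu\alpha.s,f),\varepsilon))&=\mu\alpha_f.\nf(\ev(s,f)) & \nf(\kw{Name}(\gamma,\val))&=[\gamma]\nf(\val)\\
\nf(\kw{Mu}((\mu\alpha.s,f),R))&=\mu\gamma.\nf(\ev(s,f[\alpha:=(R,\gamma)])) & \nf(\kw{App}(\val,L))&=\nf(\val)\,\nf(L)
\end{align*}
In the last clause on the left, $R\ne\varepsilon$ and $\gamma$ is fresh. On lists, $\nf(\varepsilon)=\varepsilon$ and $\nf(c\cdot L)=\nf(\ev(c))\cdot\nf(L)$. Thus a list captured by a $\mu$-variable is normalized once, however many rigid terms receive it.

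\begin{proposition}\label{prop:lo}
If leftmost reduction takes $t$ to a normal form $u$ in $n$ steps, a shared term denoting $u$ can be computed in time $O((n+1)|t|)$.
\end{proposition}
\begin{proof}
Plain reduction first performs $\tow$-steps. It reaches a term $E[b]$, where $b$ is a variable or an abstraction. It then normalizes, one after the other and independently, the body of $b$ if there is one, and the arguments in $E$. The clauses of $\nf$ follow this decomposition.

Suppose plain reduction of $\den c$ has length $j$. By induction on $j$ and then on $|\den c|$, the call $\nf(\ev(c))$ returns its result at cost at most $2j$. Indeed, by Lemma~\ref{lem:weak} the initial $\tow$-steps pay for $\ev(c)$ and leave enough credit for the reversal in the third clause. The body and the arguments are covered by the induction hypothesis. A cached result denotes the required term and costs nothing.

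By Lemma~\ref{lem:post}, $\nf(\ev(t,f_0))$ computes $u'$ at cost at most $2n$. The procedure $\nf$ creates a frame only when it reverses a nonempty list, so there are at most $2n+1$ frames. It processes each record and each cell once. By~\eqref{eq:time}, the time and the size of the output are $O((n+1)|t|)$.

The rule $\theta$ alone is terminating and confluent, so $u$ is the $\theta$-normal form of $u'$. Each $\mu$-name is bound by at most one output node, because the record $\kw{Mu}((\mu\alpha.s,f),\varepsilon)$ is created only once. A name which has a binder is not free in $t$, hence not in $u'$, so all its occurrences lie under that node. All output nodes are reachable from the result.

Count the naming nodes for each name, and process the graph bottom-up. Suppose that the processed body of a node $\mu\alpha$ is $[\alpha]s$. Only namings of other variables have been removed from it. By acyclicity, $\alpha$ occurs in $s$ exactly when the count of $\alpha$ exceeds one. If it does not, redirect the node to $s$. This computes $u$ in linear time.
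\end{proof}

\subsection{Head Reduction}
We cannot postpone $\theta$ here, since it may uncover a binder under which head reduction has to continue. Call a head step \emph{regular} unless it is a $\mu$-step whose abstraction is a $\theta$-redex.

\begin{lemma}[Commutation]\label{lem:comm}
Let $t\toh^nu$ with $u$ head normal. If $t\toh t_1$ is regular, then $t_1\toh^{n'}u$ for some $n'<n$. Hence every regular reduction from $t$ has length at most $n$, and the only head normal form it can reach is $u$.
\end{lemma}
\begin{proof}
Write $t=PE[b]$, taking $P$ and then $E$ maximal. There are at most three head redexes. The \emph{top} one is a $\theta$-redex formed by the last binder of $P$. The \emph{bottom} ones are $b$ itself, if it is a $\theta$-redex, and the redex which $b$ forms with its parent in $E$.

We argue by induction on $n$. Let $t\toh t_2$ be the first of the $n$ steps. If $t_1=t_2$ we are done. This covers the overlaps of $\rho$ with $\theta$, namely $[\gamma]\mu\alpha.[\alpha]s$ and $\mu\alpha.[\alpha]\mu\gamma.s$.

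If both steps are at the bottom and $t_1\ne t_2$, they act on $(\mu\alpha.[\alpha]s)s'$, and by regularity $t_1$ is the $\theta$-reduct. Then $t_2\toh t_1$ by $\theta$, and the induction hypothesis applies to $t_2$.

Otherwise one step is at the top, and the other takes place inside its named term. Reduction creates no free variables, so they commute: there is $t_3$ with $t_1\toh t_3$ and $t_2\toh t_3$, the latter step being regular. By the induction hypothesis, $t_3$ reaches $u$ in fewer than $n-1$ steps.
\end{proof}

We now use head mode. The machine keeps a prefix $P$, as a stack, and a value $\val$. It starts with the empty prefix and $\ev(t,f_0)$, and repeats the following moves until neither applies.
\begin{itemize}
\item \emph{Open.} Suppose that $\val$ is $\kw{Lam}(Bs,f)$ or $\kw{Mu}((Bs,f),R)$, where $B$ is a block of binders and $s$ is not an abstraction. Push copies of these binders, with fresh names. If $s$ is a variable not bound by $B$, the move is \emph{vacuous}, and the new value is $\ev(s,f)$. Otherwise it is $\ev(s,f')$. Here $f'$ is a single new frame, which updates $f$ with the fresh names and, in the $\kw{Mu}$ case, gives the list $R$ to the first of them.
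\item \emph{Pop.} Suppose that $\val=\kw{Name}(\alpha,\val')$, that $P$ ends with $\mu\alpha$, and that $\alpha\notin\FV(\den{\val'})$. Remove this binder and continue with $\val'$.
\end{itemize}

\begin{proposition}\label{prop:head}
If $t\toh^nu$ with $u$ head normal, this machine computes a shared term denoting $u$ in time $O((n+1)|t|)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:weak}, the successive terms $P\den\val$ lie on a regular head reduction from $t$. By Lemma~\ref{lem:comm} its length is at most $n$. So all calls of $\ev$ terminate, there are at most $n$ pops, and the total cost is at most $2n$, including the reversals made when opening. If the machine stops, there is neither a top nor a bottom redex, so $P\den\val=u$. The frames and records then form a shared term for $u$.

After a non-vacuous opening, $\den{s,f'}$ is not an abstraction. Either it has a $\tow$-step, or the new value is rigid and the machine pops or stops. So there are at most $n+1$ such openings, each taking time $O(|t|)$ apart from the reversal, and there are $O(n+1)$ frames.

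No closure $(Bs,f)$ is opened vacuously twice. Indeed, the binders pushed the first time do not occur in $\den{s,f}$, so they are never popped. A second opening would give a regular reduction from $\den{s,f}$ to a term $P'B\den{s,f}$. It is nonempty, by comparing sizes, and could be repeated forever, contradicting Lemma~\ref{lem:comm}. Moreover, $\ev$ is never called on an abstraction which is the body of another abstraction within the root of the same frame. The blocks opened in one frame are therefore disjoint, and vacuous openings take time $O(|t|)$ per frame. In particular the machine stops.

It remains to test the side condition of a pop in constant time. Give the names pushed on $P$ the \emph{levels} $1,2,\dots$ in order of creation, and all other names level $0$. The level of a closure, list or value is the largest level of a name in its denotation. Levels are computed at creation, by one bottom-up pass for a frame and in constant time for a record or cell. For $\kw{Mu}((\mu\alpha.s,f),R)$, the level of $R$ counts only if $\alpha$ occurs in $s$.

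A name of positive level is never bound inside a denotation. If it occurs in $\den{\val'}$, it is bound by $P$, since $P\den\val$ is a reduct of $t$. The last binder $\mu\alpha$ has the largest level in $P$. So $\alpha\in\FV(\den{\val'})$ exactly when $\alpha$ and $\val'$ have the same level. The bound now follows from~\eqref{eq:time}.
\end{proof}

\subsection{Invariance and Polytime Soundness}
\begin{theorem}[Invariance]\label{thm:inv}
In the untyped $\lambda\mu$-calculus, the number of head steps and the number of leftmost steps are invariant cost models. For each of the two notions of reduction:
\begin{enumerate}
\item if $t$ reaches a normal form in $n$ steps, a shared term denoting it can be computed from $t$ in time $O((n+1)|t|)$;
\item whether two shared terms denote the same term is decidable in polynomial time;
\item Turing machines can be simulated with linear overhead.
\end{enumerate}
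\end{theorem}
\begin{proof}
The first item is Propositions~\ref{prop:lo} and~\ref{prop:head}.

For the second we use the dynamic programming of~\cite{AD12}. Expand argument lists into binary applications, which at most squares the size. For each pair of nodes compute either a failure, or the set of pairs of free names found at corresponding positions of their unfoldings. Different constructors give a failure, and failures propagate. Variables and namings contribute a pair, and applications take unions. For binders of $a$ and $b$, fail if the set for the bodies pairs $a$ with a name other than $b$, or a name other than $a$ with $b$. Otherwise delete $(a,b)$. The terms are equal exactly when the roots give a subset of the identity.

The third item already holds for pure $\lambda$-terms. By~\cite{DA}, every Turing machine has an encoding which reduces to the normal encoding of its output by weak head $\beta$-steps, whose number is linear in the running time and the lengths of input and output. Such steps are both head and leftmost.
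\end{proof}

Together with Theorem~\ref{thm:steps}, this turns weights into time bounds.

\begin{theorem}[Polytime Soundness]\label{thm:time}
Let $\pi$ be a $\BLq$ derivation for $t$. The head normal form of $t$ can be computed, as a shared term, in time $O((\kw w_\pi+1)|t|)$. If $\pi$ is strict or has a readable conclusion, the same holds for the full normal form, whose unshared size is at most $2\kw s_\pi$. The algorithms do not need $\pi$.
\end{theorem}

For strict derivations sharing is not even needed for a polynomial bound, since every strategy performs at most $\kw w_\pi$ steps, on terms of size at most $2\kw s_\pi$.

\section{Control Operators and Polynomial Time}
We finally show that $\BLq$ is as expressive as Theorem~\ref{thm:time} allows. The formulas we construct do not depend on bound indices. For an assumption $x:\{\bN\}^p$, say that $x$ has type $\bN$ and $p$ \emph{uses}. The rules then read simply. The label of $\lambda x.t$ must dominate the label of $t$ and the uses of $x$. An application inherits the label $q$ of its function, and the labels in the contexts of the argument are multiplied by $q$. In particular, affine terms of System~F are typable with label $1$.

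Put $\kw{End}=X\lo X$ and $\kw{Nat}=\forall X.\kw{End}\lo\kw{End}$. For a finite alphabet $\Sigma$, let $\kw B_\Sigma=\forall X.X\lo\cdots\lo X$ have $|\Sigma|$ arguments, and encode each letter $a$ by a projection $\overline a$. Words are encoded as usual:
\[
\kw{List}_\Sigma=\forall X.(\kw B_\Sigma\lo\kw{End})\lo\kw{End},\qquad
\overline{a_1\cdots a_n}=\lambda fv.\,f\,\overline{a_1}\,(\cdots(f\,\overline{a_n}\,v)).
\]
This term has a strict derivation of $[\kw{List}_\Sigma]^{n+1}$ with rule counts $O(n)$. We omit $\Sigma$ when it is $\{0,1\}$. A \emph{program} is a closed term $t$ with a derivation of $\vdash t:[[\kw{List}]^{i+1}\lo\kw{List}]^p\mid{}$, where $i$ is a free resource variable. It \emph{computes} $F$ if the leftmost reduction of $t\,\overline w$ ends at $\overline{F(w)}$ for every binary word $w$.

There is an obstacle to iterating a function in the usual way. A function with label $q$ multiplies the context of its argument by $q$, so $n$ nested calls are charged $q^n$. We iterate on continuations instead, since a naming can be given label $1$ whatever the label of the named term. Define
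\[
\kw{it}(m,z.s,s_0)=\mu\alpha.\ m\,(\lambda kz.\,k\,s)\,(\lambda z.[\alpha]z)\,s_0,
\]
where $k$ and $\alpha$ are fresh.

\begin{lemma}[Iteration]\label{lem:it}
Let $p,q\rge1$. Suppose that $m:[\kw{Nat}]^p$, $s_0:[N]^q$ and $s:[N]^q$ have strict derivations, and that in the last one $z$ has type $[N]^q$ and one use. Then $\kw{it}(m,z.s,s_0):[N]^{pq}$ has a strict derivation, in which the other uses coming from $s$ and $s_0$ are multiplied by $p$. If $m$ reduces to the Church numeral $n$, this term reduces to $s_n$, where $s_{j+1}=s\{s_j/z\}$.
\end{lemma}
\begin{proof}
Let $M=[N]^q\lo\bot$. Giving $k$ the type $[M]^1$, we get $\lambda kz.ks:[M\lo M]^1$. We also have $\vdash\lambda z.[\alpha]z:[M]^1\mid\alpha:[N]^q$. Instantiate $m$ at $M$ and apply it to the three arguments. Their contexts are multiplied by $p$, so $\alpha$ gets the type $[N]^{pq}$. The body $\beta$-reduces to $[\alpha]s_n$, and a $\theta$-step finishes.
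\end{proof}

\begin{theorem}[Characterization]\label{thm:fp}
A function on binary words is computed by a program if and only if it is computable in polynomial time. The program can be chosen strict, in which case every reduction strategy reaches the result in polynomially many steps, through terms of polynomial size.
\end{theorem}
\begin{proof}
Given a program $t$ and a word $w$, substitute $|w|$ for $i$ in the derivation and apply $t$ to $\overline w$. The rule counts are polynomial in $|w|$. The conclusion is readable, since $\kw{List}$ is an output formula. By Theorem~\ref{thm:time}, the result can be computed and unshared in polynomial time.

Conversely, let $F$ be computable in polynomial time. Take a one-tape machine which never moves left of its first cell and, on inputs of length $n$, halts in fewer than $T=(n+2)^d$ steps with only the output on its tape. We let a halted configuration repeat. Let $\Sigma$ consist of the raw letters $0,1,\sharp$ and, disjointly, of the cell contents, that is, tape symbols with or without a state.

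Consider the following left-to-right, letter-to-letter finite transducer $\tau$. It turns a raw word, with $\sharp$ for blank, into the initial configuration. On a configuration it remembers the last two letters, initially blank, and writes in position $j$ the next content of cell $j-1$. This performs one step and shifts the tape by one cell. So for $T'=(n+2)^{d+1}\ge2T$ we have
\[
F(w)=\eta\big(\tau^T(w\,\sharp^{T'})\big),
\]
where $\eta$ sends a cell holding a bit to that bit and erases the other letters.

We build the right-hand side from a variable $x$ of type $[\kw{List}]^{i+1}$. Each of the following constructions takes strictly typed terms, with polynomial labels $\rge1$ and polynomially many uses of $x$, to another such term:
\begin{align*}
\kw{len}&=\lambda g.\,x\,(\lambda a.g), &
\kw{mul}(m,m')&=\lambda g.\ \kw{it}\big(m,\ z.\lambda h.z(\lambda v.g(hv)),\ m'\big)\,(\lambda v.v),\\
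\kw{succ}(m)&=\lambda gv.\,m\,g\,(gv), &
\kw{pad}(m,l)&=\lambda f.\ \kw{it}\big(m,\ z.\lambda v.z(f\,\overline\sharp\,v),\ lf\big).
\end{align*}
Here $\kw{len}$, $\kw{succ}$ and $\kw{mul}$ have type $\kw{Nat}$, while $l$ and $\kw{pad}$ have type $\kw{List}_\Sigma$. In $\kw{mul}$, Lemma~\ref{lem:it} is used with $N=\kw{End}\lo\kw{End}$, and in $\kw{pad}$ with $N=\kw{End}$. If $z$ has label $q$, then $h$, respectively $v$, has $q$ uses, so the iterated term again has label $q$. The terms compute, respectively, the length of $x$, the successor, the product, and the word $l$ followed by $m$ letters $\sharp$.

A map which sends each letter to a letter or erases it is computed by
\[
\kw{map}(l)=\lambda f.\,l\,(\lambda a.\,a\,e_1\cdots e_{k}\,f),
\]
where $e_j=\lambda g.g\,\overline b$ if the $j$th letter is sent to $b$, and $e_j=\lambda gv.v$ if it is erased. The argument of $l$ is affine, so $\kw{map}(l)$ has the same label as $l$.

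Let $\tau$ have the set of states $Q$ and initial state $c_0$. Selecting twice by projections gives a closed affine term $D:\kw B_Q\lo\kw B_\Sigma\lo(\kw B_Q\lo\kw B_\Sigma\lo X)\lo X$ such that $D\,\overline c\,\overline a\to^*\lambda k.k\,\overline{c'}\,\overline b$ whenever $\tau$, reading $a$ in state $c$, writes $b$ and enters $c'$. Put
\[
\kw{pass}=\lambda fv.\ z\,\big(\lambda arc.\,D\,c\,a\,(\lambda c'b.\,f\,b\,(rc'))\big)\,(\lambda c.v)\,\overline{c_0}.
\]
Let $z$ have type $[\kw{List}_\Sigma]^q$, and instantiate it at $\kw B_Q\lo X$. Its arguments are affine, so $f$ and $v$ have $q$ uses, $z$ has one, and $\kw{pass}:[\kw{List}_\Sigma]^q$. Also $\kw{pass}\{\overline u/z\}\to^*\overline{\tau(u)}$ for every word $u$. The program is
\[
t=\lambda x.\ \kw{map}_\eta\Big(\kw{it}\big(m_T,\ z.\kw{pass},\ \kw{pad}(m_{T'},\kw{map}_\iota(x))\big)\Big),
\]
where $\iota$ is the inclusion of $\{0,1\}$ in $\Sigma$, and $m_T$ and $m_{T'}$ are built from $\kw{len}$, $\kw{succ}$ and $\kw{mul}$. It is strict, and $t\,\overline w\to^*\overline{F(w)}$.

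By Theorem~\ref{thm:steps}, all reductions from $t\,\overline w$ obey polynomial bounds. To see that the maximal ones end at the same term, it suffices by Newman's Lemma to check local confluence. The overlapping redexes are those of $\theta$ with $\mu$ and with $\rho$, which were joined in Lemma~\ref{lem:comm}. Other pairs of redexes can be joined because the rules are stable under the three kinds of substitution, with one exception. A $\mu$-step may turn a $\rho$-redex $[\alpha]\mu\gamma.s$ into $[\alpha]((\mu\gamma.s\un{u/\alpha})u)$. A further $\mu$-step and a $\rho$-step then give $s\{\alpha/\gamma\}\un{u/\alpha}$, as required.
\end{proof}

\section{Conclusions}
Control operators do not disturb the unitary cost model for head or leftmost reduction: the overhead is bilinear, as for pure $\lambda$-terms in~\cite{BCD}. The polynomials in a $\BL$ derivation therefore bound running time. They continue to do so with polymorphism and, once zero labels are kept in check, for full normalization and for every strategy.

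We have not treated arbitrary strategies on untyped terms, nor quantifiers over atoms which take polynomials as arguments, as in~\cite{GSS}. The extension to constants and recursion proposed in~\cite{DP} is also left open. Lemma~\ref{lem:pot} may be of use there, since it concerns only the trees of derivations and not their types.

\end{document}
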